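\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[tmargin=30mm,bmargin=30mm,hmargin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{cd}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\cocone}{Cocone}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\silt}{\mathsf{silt}}
\DeclareMathOperator{\bddhcotors}{\mathsf{bdd-hcotors}}

\begin{document}
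\title[A short proof of the silting--cotorsion bijection]{A short proof of the bijection between bounded hereditary cotorsion pairs and silting subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18G80}
\keywords{silting subcategories, hereditary cotorsion pairs, thick subcategories, extriangulated categories}

\begin{abstract}
Adachi and Tsukamoto showed that the silting subcategories of an extriangulated category correspond bijectively to its bounded hereditary cotorsion pairs.
We give a short proof of their theorem in its full generality.
The two halves of the cotorsion pair are defined by closure operations, and one elementary lemma on conflations takes the place of Auslander--Buchweitz approximation theory.
\end{abstract}
\maketitle

\section{Introduction}

Cotorsion pairs go back to the work of Salce (\cite{Sa}) on abelian groups, and silting subcategories to the work of Keller and Vossieck (\cite{KV}) on derived categories.
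In a triangulated category, hereditary cotorsion pairs are the co-$t$-structures of \cite{Bo,Pa}, and the bounded ones are classified by silting subcategories (\cite{Bo}, \cite[Corollary 5.9]{MSSS}).
Over an artin algebra of finite global dimension, there is a parallel classification by tilting modules (\cite[Corollary 5.6]{AR}).
Adachi and Tsukamoto unified these results in the extriangulated categories of Nakaoka and Palu (\cite{NP}).
The purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 5.7]{AT1}; see Theorem \ref{thm_main}}]\label{thm_intro}
For any extriangulated category $\cC$, the assignments $(\cX,\cY)\mapsto\cX\cap\cY$ and $\cM\mapsto(\cM^{\vee},\cM^{\wedge})$ are mutually inverse bijections between bounded hereditary cotorsion pairs in $\cC$ and silting subcategories of $\cC$.
\end{theorem}

Here $\cM^{\wedge}$ and $\cM^{\vee}$ consist of the objects with a finite resolution and a finite coresolution by $\cM$, respectively.
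The hard part is to show that they form a cotorsion pair.
In \cite{AT1}, this is done by an extriangulated version of Auslander--Buchweitz theory (\cite{AB}).
Starting from nine rules for cones and cocones, one shows by successive inductions on $n$ that the objects with a resolution of length at most $n$ have approximations, are closed under extensions, and are closed under direct summands (\cite[Lemmas 2.5, 4.5, 4.6 and Proposition 4.7]{AT1}).
This theory is applied to $\cM$, and its dual is then applied to $\cM^{\wedge}$, in order to describe $\thick\cM$ (\cite[Lemma 4.9 and Proposition 4.10]{AT1}).
Finally, a maximality property of silting subcategories identifies $\cM^{\vee}\cap\cM^{\wedge}$ (\cite[Lemmas 4.11 and 5.3]{AT1}).
The second proof in \cite[Section 5.3]{AT1}, by left Frobenius pairs (\cite{MLHG,TG}), needs the same description of $\thick\cM$.
Later accounts such as \cite{LZZZ,AT2} quote these results, and we know of no other proof in this generality.

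We reverse the order of the argument.
Let $\cX$ be the closure of $\cM$ under extensions, cocones and direct summands, and let $\cY$ be its closure under extensions, cones and direct summands.
The closure properties now hold by definition, and orthogonality is immediate.
The rest takes three steps.
\begin{itemize}
\item[(a)] Lemma \ref{lem_key} gives $\cX\subseteq\cocone(\cM,\cX)$, and hence $\cX\cap\cY=\cM$.
\item[(b)] The same lemma shows that $\cone(\cY,\cX)$ has the two-out-of-three property.
\item[(c)] One dimension shift shows both that $\cone(\cY,\cX)$ is thick and that $(\cX,\cY)$ is bounded.
\end{itemize}
The equality $(\cX,\cY)=(\cM^{\vee},\cM^{\wedge})$ then comes from the easy half of the theorem.
Thus we need no closure property of the objects with a resolution of given length, no lifting of extensions through the vanishing of $\EE^{2}$, and no maximality of silting subcategories.

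Several ingredients have precedents.
In triangulated categories, Bondarko and Sosnilo describe the two halves of a bounded co-$t$-structure by closure operations (\cite[Corollary 2.1.2]{BS}).
The equality $\cone=\cocone$ and the pushout in step (b) are modelled on the treatment of trivial objects in Hovey triples (\cite{G}, \cite[Section 5]{NP}, \cite{Z}), and Lemma \ref{lem_key} has analogs for twin cotorsion pairs (\cite[Section 2]{LN}).
In these four papers the cotorsion pairs are given in advance.
Our point is that Lemma \ref{lem_key} does not need them, so it can be used to construct one.
In step (c), the device of resolving two complementary summands together is taken from \cite[Lemma 4.5]{AT1} (see also \cite[Section 3]{AB}).
The other main result of \cite{AT1}, on intervals of cotorsion pairs, is independent of Theorem \ref{thm_intro} and is not treated here.

\section{Preliminaries}

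We work in the setting of \cite{AT1}: $\cC=(\cC,\EE,\mathfrak{s})$ is a small extriangulated category (\cite[Definition 2.12]{NP}), linear over a commutative ring.
A subcategory is always full, contains $0$, and is closed under isomorphisms and finite direct sums.
We assume no form of idempotent completeness, and we do not assume enough projective or injective objects.

We write an $\mathfrak{s}$-conflation as $A\to B\to C$ and call it a conflation.
Conflations are stable under isomorphisms and finite direct sums, and $A\to A\oplus C\to C$ is a conflation.
If $\EE(C,A)=0$, then each conflation $A\to B\to C$ splits, so that $B\cong A\oplus C$.
Apart from these basic facts, we quote only the next two statements.

\begin{lemma}[{\cite[(ET4), (ET4)$^{\mathrm{op}}$ and Proposition 3.15]{NP}}]\label{lem_diag}
The following statements and their duals hold.
\begin{itemize}
\item[(1)] Given conflations $A\to B\to D$ and $B\to C\to F$, there are an object $E$ and conflations $A\to C\to E$ and $D\to E\to F$.
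\item[(2)] Given conflations $A\to B\to C$ and $A\to B'\to C'$, there are an object $E$ and conflations $B\to E\to C'$ and $B'\to E\to C$.
\end{itemize}
\end{lemma}

Let $\EE^{k}$ $(k\geq1)$ be the higher extension bifunctors of \cite{GNP}. They are additive in each variable, and $\EE^{1}=\EE$.

\begin{proposition}[{\cite[Theorem 3.5]{GNP}}]\label{prop_les}
For a conflation $A\to B\to C$, an object $T$ and $k\geq1$, there are exact sequences
\begin{align*}
&\EE^{k}(T,A)\to\EE^{k}(T,B)\to\EE^{k}(T,C)\to\EE^{k+1}(T,A)\to\EE^{k+1}(T,B),\\
&\EE^{k}(C,T)\to\EE^{k}(B,T)\to\EE^{k}(A,T)\to\EE^{k+1}(C,T)\to\EE^{k+1}(B,T).
\end{align*}
\end{proposition}

This list of facts is self-dual, so every argument below can be dualized.
Our terminology agrees with \cite{AT1}.

\begin{definition}
For subcategories $\cX$ and $\cY$ of $\cC$, we use the following notation.
\begin{itemize}
\item[(1)] $\cone(\cY,\cX)$ consists of the objects $C$ with a conflation $Y\to X\to C$, and $\cocone(\cY,\cX)$ of the objects $C$ with a conflation $C\to Y\to X$, where $X\in\cX$ and $Y\in\cY$.
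\item[(2)] $\cX$ is \emph{closed under extensions} if $A,C\in\cX$ implies $B\in\cX$ for each conflation $A\to B\to C$.
It is \emph{closed under cones} if $A,B\in\cX$ implies $C\in\cX$, and \emph{closed under cocones} if $B,C\in\cX$ implies $A\in\cX$.
It is \emph{thick} if it has these three properties and is closed under direct summands.
We write $\thick\cX$ for the thick subcategory generated by $\cX$.
\item[(3)] $\cX^{\wedge}$ consists of the objects $C_{0}$ for which there are $n\geq0$ and conflations $C_{i+1}\to X_{i}\to C_{i}$ $(0\leq i<n)$ with $X_{i}\in\cX$ and $C_{n}\in\cX$.
Using conflations $C_{i}\to X_{i}\to C_{i+1}$ instead defines $\cX^{\vee}$.
\item[(4)] $\cX^{\perp}$ consists of the objects $C$ with $\EE^{k}(\cX,C)=0$ for all $k\geq1$, and ${}^{\perp}\cY$ of the objects $C$ with $\EE^{k}(C,\cY)=0$ for all $k\geq1$.
\end{itemize}
\end{definition}

Note that a subcategory which contains $\cX$ and is closed under cones contains $\cX^{\wedge}$.

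\begin{definition}
\begin{itemize}
\item[(1)] A \emph{hereditary cotorsion pair} is a pair $(\cX,\cY)$ of subcategories closed under direct summands such that $\cX\subseteq{}^{\perp}\cY$ and $\cC=\cone(\cY,\cX)=\cocone(\cY,\cX)$.
It is \emph{bounded} if $\cC=\cX^{\wedge}=\cY^{\vee}$.
\item[(2)] A subcategory $\cM$ is \emph{presilting} if it is closed under direct summands and $\cM\subseteq\cM^{\perp}$.
It is \emph{silting} if, in addition, $\thick\cM=\cC$.
\end{itemize}
\end{definition}

We record two standard consequences of the long exact sequences.

\begin{lemma}\label{lem_shift}
For subcategories $\cX$ and $\cY$ of $\cC$, we have the following.
\begin{itemize}
\item[(1)] ${}^{\perp}\cY$ is closed under extensions, cocones and direct summands, and $\cX^{\perp}$ is closed under extensions, cones and direct summands.
\item[(2)] Assume $\cX\subseteq{}^{\perp}\cY$.
If $C_{i+1}\to X_{i}\to C_{i}$ $(i\geq0)$ are conflations with $X_{i}\in\cX$ and $C_{0}\in\thick\cX$, then $\EE(C_{n},\cY)=0$ for some $n\geq0$.
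\end{itemize}
\end{lemma}

\begin{proof}
(1) This is read off from Proposition \ref{prop_les} and the additivity of $\EE^{k}$.

(2) For the same reason, the objects $C$ such that $\EE^{k}(C,\cY)=0$ for all sufficiently large $k$ form a thick subcategory.
It contains $\cX$, so $\EE^{n+1}(C_{0},\cY)=0$ for some $n\geq0$.
Since $X_{i}\in{}^{\perp}\cY$, Proposition \ref{prop_les} gives
$\EE(C_{n},Y)\cong\EE^{2}(C_{n-1},Y)\cong\cdots\cong\EE^{n+1}(C_{0},Y)=0$ for each $Y\in\cY$.
\end{proof}

\section{Properties of subcategories generated by a presilting subcategory}\label{sec_gen}

This section carries out steps (a), (b) and (c) of the introduction.
The first two rest on the following lemma, whose first part is also contained in \cite[Lemma 2.5(2)]{AT1}.

\begin{lemma}\label{lem_key}
Let $\cX$ and $\cZ$ be subcategories such that $\cX$ is closed under extensions and $\EE(\cX,\cZ)=0$.
Put $\cD:=\cocone(\cZ,\cX)$, and let $A\to B\to X$ be a conflation with $X\in\cX$.
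\begin{itemize}
\item[(1)] If $B\in\cD$, then $A\in\cD$.
\item[(2)] If $A\in\cD$ and $X\in\cD$, then $B\in\cD$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Take a conflation $B\to Z\to X'$ with $Z\in\cZ$ and $X'\in\cX$.
Lemma \ref{lem_diag}(1) gives conflations $A\to Z\to E$ and $X\to E\to X'$.
The second shows $E\in\cX$, and then the first shows $A\in\cD$.

(2) Take a conflation $A\to Z\to X'$ with $Z\in\cZ$ and $X'\in\cX$.
Lemma \ref{lem_diag}(2) gives conflations $B\to E\to X'$ and $Z\to E\to X$.
The second splits, and $Z,X\in\cD$, so $E\cong Z\oplus X\in\cD$.
Applying (1) to the first gives $B\in\cD$.
\end{proof}

For the remainder of this section, $\cM$ is a presilting subcategory of $\cC$.

\begin{definition}\label{def_XY}
Let $\cX$ be the smallest subcategory which contains $\cM$ and is closed under extensions, cocones and direct summands.
Let $\cY$ be the smallest subcategory which contains $\cM$ and is closed under extensions, cones and direct summands.
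\end{definition}

\begin{lemma}\label{lem_XY}
These subcategories have the following properties.
\begin{itemize}
\item[(1)] $\cX\subseteq{}^{\perp}\cY$.
\item[(2)] $\cX\subseteq\cocone(\cM,\cX)$ and $\cY\subseteq\cone(\cY,\cM)$.
\item[(3)] $\cX\cap\cY=\cM$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem_shift}(1), $\cM\subseteq\cM^{\perp}$ implies $\cY\subseteq\cM^{\perp}$.
This means $\cM\subseteq{}^{\perp}\cY$, and the same lemma gives $\cX\subseteq{}^{\perp}\cY$.

(2) We use Lemma \ref{lem_key} with $\cZ=\cM$.
The subcategory $\cX':=\cX\cap\cocone(\cM,\cX)$ contains $\cM$.
It is closed under cocones by Lemma \ref{lem_key}(1), and under extensions by Lemma \ref{lem_key}(2).
If $A\oplus B\in\cX'$, then $A,B\in\cX$, so Lemma \ref{lem_key}(1) applies to $A\to A\oplus B\to B$ and gives $A\in\cX'$.
Hence $\cX'=\cX$ by the minimality of $\cX$.
The second inclusion is dual.

(3) Let $W\in\cX\cap\cY$.
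By (2), there is a conflation $W\to M\to X$ with $M\in\cM$ and $X\in\cX$.
It splits by (1), so $W\in\cM$.
The reverse inclusion holds by definition.
\end{proof}

A second use of Lemma \ref{lem_key} yields the two-out-of-three property.

\begin{proposition}\label{prop_23}
We have $\cone(\cY,\cX)=\cocone(\cY,\cX)$.
This subcategory, denoted by $\cD$, contains $\cX$ and $\cY$ and is closed under extensions, cones and cocones.
\end{proposition}

\begin{proof}
Let $Y\to X\to C$ be a conflation with $Y\in\cY$ and $X\in\cX$.
By Lemma \ref{lem_XY}(2), there is a conflation $X\to M\to X'$ with $M\in\cM$ and $X'\in\cX$.
Lemma \ref{lem_diag}(1) gives conflations $Y\to M\to E$ and $C\to E\to X'$.
As $\cY$ is closed under cones, $E\in\cY$, and so $C\in\cocone(\cY,\cX)$.
The reverse inclusion is dual.
The conflations $0\to X\to X$ and $Y\to Y\to0$ show $\cX,\cY\subseteq\cD$.

Consequently, Lemma \ref{lem_key} with $\cZ=\cY$ and its dual take the following form.
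\begin{itemize}
\item[(i)] If $U\to V\to X$ is a conflation with $X\in\cX$, then $U\in\cD$ if and only if $V\in\cD$.
\item[(ii)] If $Y\to U\to V$ is a conflation with $Y\in\cY$, then $U\in\cD$ if and only if $V\in\cD$.
\end{itemize}
Let $A\to B\to C$ be a conflation with $A\in\cD$, and take a conflation $A\to Y\to X$ with $Y\in\cY$ and $X\in\cX$.
Lemma \ref{lem_diag}(2) gives conflations $B\to E\to X$ and $Y\to E\to C$.
By (i) and (ii),
\[
B\in\cD\iff E\in\cD\iff C\in\cD.
\]
Thus $\cD$ is closed under cones and extensions.
By duality, it is closed under cocones.
\end{proof}

Direct summands and boundedness are handled together.

\begin{proposition}\label{prop_thick}
We have $\thick\cM=\cD=\cX^{\wedge}=\cY^{\vee}$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop_23} and $\cX,\cY\subseteq\thick\cM$, we have
\begin{equation}\label{eq_chain}
\cM\subseteq\cX^{\wedge}\subseteq\cD\subseteq\thick\cM\subseteq\thick\cX.
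\end{equation}
We claim that $A_{0}\oplus B_{0}\in\cD$ implies $A_{0}\in\cX^{\wedge}$.

Given $A_{i}\oplus B_{i}\in\cD$, choose a conflation
\begin{equation}\label{eq_approx}
Y_{i}\to X_{i}\to A_{i}\oplus B_{i}\qquad(Y_{i}\in\cY,\ X_{i}\in\cX).
\end{equation}
Apply the dual of Lemma \ref{lem_diag}(1) to \eqref{eq_approx} and each of the split conflations $B_{i}\to A_{i}\oplus B_{i}\to A_{i}$ and $A_{i}\to A_{i}\oplus B_{i}\to B_{i}$.
This gives conflations
\begin{equation}\label{eq_syz}
A_{i+1}\to X_{i}\to A_{i},\qquad B_{i+1}\to X_{i}\to B_{i}.
\end{equation}
Since $\cD$ is closed under cocones, their direct sum shows $A_{i+1}\oplus B_{i+1}\in\cD$, so the construction continues for all $i\geq0$.
Lemma \ref{lem_shift}(2), applied to these direct sums, gives $n$ with $\EE(A_{n}\oplus B_{n},\cY)=0$.
Then \eqref{eq_approx} splits for $i=n$, so $A_{n}$ is a direct summand of $X_{n}$ and lies in $\cX$.
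Now \eqref{eq_syz} shows $A_{0}\in\cX^{\wedge}$, as claimed.

By the claim and \eqref{eq_chain}, $\cD$ equals $\cX^{\wedge}$ and is closed under direct summands.
So $\cD$ is thick, and $\cD=\thick\cM$ by \eqref{eq_chain}.
The equality $\cD=\cY^{\vee}$ is dual.
\end{proof}

\section{Bijection between cotorsion pairs and silting subcategories}

Write $\bddhcotors\cC$ for the set of bounded hereditary cotorsion pairs in $\cC$, and $\silt\cC$ for the set of silting subcategories of $\cC$.

\begin{theorem}[{\cite[Theorem 5.7]{AT1}}]\label{thm_main}
For any extriangulated category $\cC$, the formulas $\Phi(\cX,\cY):=\cX\cap\cY$ and $\Psi(\cM):=(\cM^{\vee},\cM^{\wedge})$ define mutually inverse bijections
\[
\begin{tikzcd}
\bddhcotors\cC \rar[shift left, "\Phi"] & \silt\cC. \lar[shift left, "\Psi"]
\end{tikzcd}
\]
\end{theorem}

The half of the theorem which starts from a cotorsion pair is independent of Section \ref{sec_gen}.
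It needs only dimension shifting along approximations, in the manner of \cite[Section 3.2]{AT2}.

\begin{proposition}\label{prop_Phi}
Let $(\cX,\cY)\in\bddhcotors\cC$ and $\cM:=\cX\cap\cY$.
Then $(\cX,\cY)=(\cM^{\vee},\cM^{\wedge})$ and $\cM\in\silt\cC$.
\end{proposition}

\begin{proof}
By the definition of a hereditary cotorsion pair, $\cM$ is presilting.
If $C\in\cX^{\perp}$, then a conflation $C\to Y\to X$ with $Y\in\cY$ and $X\in\cX$ splits, so $C\in\cY$.
Hence $\cY=\cX^{\perp}$, which is closed under extensions and cones by Lemma \ref{lem_shift}(1).
In particular, $\cM^{\wedge}\subseteq\cY$.

Conversely, let $Y_{0}\in\cY$.
Since $\cC=\cone(\cY,\cX)$, there are conflations $Y_{i+1}\to X_{i}\to Y_{i}$ $(i\geq0)$ with $Y_{i+1}\in\cY$ and $X_{i}\in\cX$.
Each $X_{i}$ lies in $\cM$, because $\cY$ is closed under extensions.
As $Y_{0}\in\cC=\cX^{\wedge}\subseteq\thick\cX$, Lemma \ref{lem_shift}(2) gives $n$ with $\EE(Y_{n},\cY)=0$.
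Then $Y_{n+1}\to X_{n}\to Y_{n}$ splits, so $Y_{n}\in\cM$ and $Y_{0}\in\cM^{\wedge}$.

Thus $\cY=\cM^{\wedge}$, and dually $\cX=\cM^{\vee}$.
Therefore $\cC=\cone(\cM^{\wedge},\cM^{\vee})\subseteq\thick\cM$, and $\cM$ is silting.
\end{proof}

It remains to put the two halves together.

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Proposition \ref{prop_Phi}, $\Phi$ takes values in $\silt\cC$ and $\Psi\Phi$ is the identity.
Let $\cM\in\silt\cC$, and let $\cX$ and $\cY$ be as in Definition \ref{def_XY}.
They are closed under direct summands by definition, and Lemma \ref{lem_XY} gives $\cX\subseteq{}^{\perp}\cY$ and $\cX\cap\cY=\cM$.
Since $\cC=\thick\cM$, Propositions \ref{prop_23} and \ref{prop_thick} give
\[
\cC=\cone(\cY,\cX)=\cocone(\cY,\cX)=\cX^{\wedge}=\cY^{\vee}.
\]
Hence $(\cX,\cY)\in\bddhcotors\cC$ and $\Phi(\cX,\cY)=\cM$.
By Proposition \ref{prop_Phi}, $\Psi(\cM)=(\cX,\cY)$.
So $\Psi$ takes values in $\bddhcotors\cC$, and $\Phi\Psi$ is the identity.
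\end{proof}

\begin{remark}
The argument also recovers the description of $\thick\cM$ in \cite[Proposition 4.10]{AT1} for an arbitrary presilting subcategory $\cM$.
Let $\cX$ and $\cY$ be as in Definition \ref{def_XY}.
For $Y_{0}\in\cY\subseteq\thick\cX$, Lemma \ref{lem_XY}(2) gives conflations $Y_{i+1}\to M_{i}\to Y_{i}$ with $Y_{i+1}\in\cY$ and $M_{i}\in\cM$.
One of them splits by Lemma \ref{lem_shift}(2), so $Y_{0}\in\cM^{\wedge}$.
Hence $\cY=\cM^{\wedge}$, and dually $\cX=\cM^{\vee}$.
Proposition \ref{prop_thick} then reads $\thick\cM=(\cM^{\vee})^{\wedge}=(\cM^{\wedge})^{\vee}$.
\end{remark}

\begin{thebibliography}{MLHG}

\bibitem[AT1]{AT1} T.~Adachi, M.~Tsukamoto, \emph{Hereditary cotorsion pairs and silting subcategories in extriangulated categories}, J. Algebra \textbf{594} (2022), 109--137; arXiv:2108.07773.

\bibitem[AT2]{AT2} T.~Adachi, M.~Tsukamoto, \emph{An assortment of properties of silting subcategories of extriangulated categories}, arXiv:2303.08125.

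\bibitem[AB]{AB} M.~Auslander, R.-O.~Buchweitz, \emph{The homological theory of maximal Cohen--Macaulay approximations}, M\'em. Soc. Math. France \textbf{38} (1989), 5--37.

\bibitem[AR]{AR} M.~Auslander, I.~Reiten, \emph{Applications of contravariantly finite subcategories}, Adv. Math. \textbf{86} (1991), no.~1, 111--152.

\bibitem[Bo]{Bo} M.~V.~Bondarko, \emph{Weight structures vs. $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory \textbf{6} (2010), no.~3, 387--504.

\bibitem[BS]{BS} M.~V.~Bondarko, V.~A.~Sosnilo, \emph{On constructing weight structures and extending them to idempotent extensions}, arXiv:1605.08372.

\bibitem[G]{G} J.~Gillespie, \emph{How to construct a Hovey triple from two cotorsion pairs}, arXiv:1406.2619.

\bibitem[GNP]{GNP} M.~Gorsky, H.~Nakaoka, Y.~Palu, \emph{Positive and negative extensions in extriangulated categories}, arXiv:2103.12482.

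\bibitem[KV]{KV} B.~Keller, D.~Vossieck, \emph{Aisles in derived categories}, Bull. Soc. Math. Belg. S\'er. A \textbf{40} (1988), no.~2, 239--253.

\bibitem[LN]{LN} Y.~Liu, H.~Nakaoka, \emph{Hearts of twin cotorsion pairs on extriangulated categories}, J. Algebra \textbf{528} (2019), 96--149.

\bibitem[LZZZ]{LZZZ} Y.~Liu, P.~Zhou, Y.~Zhou, B.~Zhu, \emph{Silting reduction in extriangulated categories}, arXiv:2108.07964.

\bibitem[MLHG]{MLHG} Y.~Ma, H.~Liu, J.~Hu, Y.~Geng, \emph{A new method to construct model structures from left Frobenius pairs in extriangulated categories}, arXiv:2108.06642.

\bibitem[MSSS]{MSSS} O.~Mendoza Hern\'andez, E.~C.~S\'aenz Valadez, V.~Santiago Vargas, M.~J.~Souto Salorio, \emph{Auslander--Buchweitz context and co-$t$-structures}, Appl. Categ. Structures \textbf{21} (2013), 417--440.

\bibitem[NP]{NP} H.~Nakaoka, Y.~Palu, \emph{Extriangulated categories, Hovey twin cotorsion pairs and model structures}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{60} (2019), no.~2, 117--193.

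\bibitem[Pa]{Pa} D.~Pauksztello, \emph{Compact corigid objects in triangulated categories and co-$t$-structures}, Cent. Eur. J. Math. \textbf{6} (2008), no.~1, 25--42.

\bibitem[Sa]{Sa} L.~Salce, \emph{Cotorsion theories for abelian groups}, Symposia Mathematica, Vol. XXIII, Academic Press, London--New York, 1979, 11--32.

\bibitem[TG]{TG} L.~Tan, Y.~Gao, \emph{One-sided Frobenius pairs in extriangulated categories}, arXiv:2108.05856.

\bibitem[Z]{Z} P.~Zhou, \emph{A Hovey triple arising from two cotorsion pairs}, arXiv:1912.00927.

\end{thebibliography}
\end{document}
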